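\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Well-posedness of the periodic Majda--Biello system]
{An elementary proof of Oh's well-posedness theorem\\
for the periodic Majda--Biello system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh proved that the periodic Majda--Biello system is locally well-posed in
$H^s$ above a threshold determined by Diophantine properties of the coupling
parameter, and globally well-posed in $H^1$. We give a short, self-contained
proof in the full range. Each Fourier coefficient is placed in a Banach
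algebra of functions of time. The only oscillatory estimate is for a scalar
integral, and it is proved by shifting the variable by half a period. The
argument also gives uniqueness among all solutions in $C_tH^s_x$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<1$. The Majda--Biello system \cite{MB} for real-valued $u,v$ on
$\T_\lambda=\R/2\pi\lambda\Z$ is
\begin{equation}\label{MB}
u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0 .
\end{equation}
Let $\cH^s$ be the space of real pairs
$(u,v)\in H^s(\T_\lambda)\times H^s(\T_\lambda)$ with $\int u\,dx=0$.
Solutions are understood in the sense of distributions.

A real number $\rho$ is \emph{of type} $\nu>0$ if there is $K>0$ such that
$|\rho-j/k|\ge K|k|^{-2-\nu}$ for all integers $j,k$ with $k\neq0$. Let
$\nu_\rho\in[0,\infty]$ be the infimum of such $\nu$, with
$\inf\emptyset=\infty$. Put
\[
c_{1,2}=\frac12\pm\frac{\sqrt{12\alpha^{-1}-3}}{6},\qquad
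d_{1,2}=\frac{-3\alpha\pm\sqrt{3\alpha(4-\alpha)}}{2(1-\alpha)},\qquad
s_0=\frac{1+\max(\nu_{c_1},\nu_{d_1},\nu_{d_2})}{2}.
\]

\begin{theorem}
Let $0<\alpha<1$ and $\lambda>0$. Suppose that $s\ge1$ or $s>s_0$.
\begin{enumerate}
\item[(a)] There is $\kappa=\kappa(\alpha,s,\lambda)>0$ such that, for
$R\ge1$ and $T=\kappa R^{-2}$, every initial datum in the open ball of radius
$R$ in $\cH^s$ gives a solution of \eqref{MB} in $C([-T,T];\cH^s)$. The
solution map is Lipschitz and real analytic on this ball.
\item[(b)] On any time interval $I$, two solutions in $C(I;\cH^s)$ that agree
at one time are equal.
\item[(c)] The system is globally well-posed in $\cH^1$.
\item[(d)] For almost every $\alpha\in(0,1)$ we have $s_0=\frac12$, so that
\textup{(a)} and \textup{(b)} hold for all $s>\frac12$.
\end{enumerate}
\end{theorem}

This is the main theorem of Oh \cite[Theorem 1]{Oh}, where the hypothesis is
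written $s\ge\min(1,s_0+)$, with a stronger uniqueness statement. In
\cite{Oh}, uniqueness holds in an auxiliary subspace of $C_t\cH^s$. By (b),
the solutions constructed there and here are the same. In a separate theorem,
which we do not reprove, Oh showed that the solution map cannot be $C^3$ when
$s<\min(1,s_0)$.

\subsection*{Previous work}
Oh's proof follows the Fourier restriction norm method of
\cite{B,KPV,CKSTT}. It uses the spaces $X^{s,1/2}$, $Y^s$ and $Z^s$ for two
dispersion relations, their linear estimates, and Bourgain's $L^4$ Strichartz
inequality. Two bilinear estimates are proved by cases according to the
frequencies and the largest modulation. A further counting lemma handles the
$\ell^2_kL^1_\tau$ part of the $Z^s$ norm. Large data are reached by rescaling
to a long period, so the dependence of the constants on the period must be
tracked.

Later work stays in this framework. Yang and Zhang \cite{YZ} treated general
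coupled KdV systems and showed that the Diophantine indices of the two
bilinear estimates agree. Wang and Yang treated nonzero mean \cite{WY1}, and,
building on Oh's bilinear estimates, proved global well-posedness in the whole
range of the local theory \cite{WY2}.

Other methods have been used for neighbouring problems. Differentiation by
parts \cite{BIT} gives well-posedness when the two dispersion coefficients are
equal \cite{GST}, and smoothing estimates for \eqref{MB} \cite{C}. Gubinelli
\cite{G} solved periodic KdV using H\"older regularity in time of the
interaction variable. The available exponent is at most $\frac12$, which is
too small for Young integration, and he used a second-order rough path
expansion. Arthur, Greco and Tsugawa \cite{AGT} applied Young integration to
\eqref{MB} with irregularly modulated dispersion. Their hypotheses exclude the
unmodulated system.

\subsection*{What is new}
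We apply the contraction principle directly to Duhamel's formula, in a norm
that measures half a time derivative of each Fourier coefficient separately.
The bilinear estimate then splits into a scalar inequality in time
(Lemma~\ref{time}) and an inequality for sequences (Lemma~\ref{sum}). Both
nonlinearities are treated at once. A factor $T^{1/2}$ appears automatically,
so large data need no extra argument. There is no space-time Fourier
transform, Strichartz estimate, case analysis of modulations, normal form or
sewing lemma. Only textbook facts are used without proof. To my knowledge this
proof is new, as is the unconditional uniqueness (b).

The factorization of the phases, and the use of the Diophantine condition on a
sparse set of nearly resonant frequencies, are ideas of Oh \cite{Oh}. What we
need of them is proved below. The half-period shift is the classical way to
bound Fourier coefficients by a modulus of continuity \cite[Ch.~II, \S4]{Z}.
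Norms in time taken one Fourier mode at a time also occur in
\cite{CKSTT,HTT}.

\section{The equations for the Fourier coefficients}

The change of variables $(u,v)\mapsto\lambda^2(u,v)(\lambda x,\lambda^3t)$
reduces the theorem to $\lambda=1$. By the symmetry $(x,t)\mapsto(-x,-t)$ it
suffices to work forward in time, on $[0,T]$ with $T\le1$.

Write $\jb{x}=1+|x|$ and
$\|p\|_{\ell^2_\sigma}^2=\sum_{k\in\Z}\jb{k}^{2\sigma}|p_k|^2$. Implicit
constants depend only on $\alpha$, $s$ and $\sigma$, and never on $T$.
Throughout, $j$ and $k$ are integers and
\[
n=k-j .
\]

Expand
\[
u=\sum_k a_k(t)e^{i(kx+k^3t)},\qquad v=\sum_k b_k(t)e^{i(kx+\alpha k^3t)},
\]
and put $w_k=(a_k,b_k)$. A pair $(u,v)$ belongs to $C([0,T];\cH^s)$ exactly
when $w\in C([0,T];\ell^2_s)$ and
\begin{equation}\label{real}
w_{-k}=\overline{w_k},\qquad a_0=0 .
\end{equation}
Let
\[
\cI_\omega h(t)=\int_0^te^{i\omega\tau}h(\tau)\,d\tau .
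\]
Taking Fourier coefficients in \eqref{MB}, we see that such a pair is a
solution with $w(0)=\phi$ if and only if
\begin{equation}\label{duhamel}
w=\phi+B(w,w).
\end{equation}
Here, for $w=(a,b)$ and $\tilde w=(\tilde a,\tilde b)$,
\[
B(w,\tilde w)_k=-ik\Big(\frac12\sum_{j}\cI_{\Omega_1}(b_j\tilde b_n),\
\sum_{j\ne0}\cI_{\Omega_2}(a_j\tilde b_n)\Big),
\]
with the phases
\begin{align*}
\Omega_1&=\alpha j^3+\alpha n^3-k^3=3\alpha\,k\,(j-c_1k)(j-c_2k),\\
\Omega_2&=j^3+\alpha n^3-\alpha k^3=(1-\alpha)\,j\,(j-d_1k)(j-d_2k).
\end{align*}
The exchange of sums and integrals is justified because
$\sum_j|w_j||\tilde w_n|$ is bounded in $t$. Both phases are odd in $(k,j)$,
so $B$ preserves \eqref{real}. Neither phase vanishes at $(k,j)=(1,0)$ or
$(1,1)$, apart from the explicit factor $j$ in $\Omega_2$, and
$d_1d_2=-3\alpha/(1-\alpha)$. Hence
\begin{equation}\label{not01}
c_1,c_2,d_1,d_2\notin\{0,1\}.
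\end{equation}

For $r=1,2$ we consider only the pairs $(k,j)$ that contribute to the $r$th
component of $B$. Thus $k\neq0$, and also $j\ne0$ when $r=2$. Set
\[
Z_1=\{c_1,c_2\},\qquad Z_2=\{0,d_1,d_2\},\qquad
D_r=D_r(k,j)=\min_{\rho\in Z_r}|j-\rho k| .
\]
The listed elements of each $Z_r$ are distinct. If $\rho$ attains the minimum,
then every other $\rho'\in Z_r$ satisfies
$|j-\rho'k|\ge\frac12|\rho-\rho'||k|$. Therefore
\begin{equation}\label{phase}
|\Omega_r|\gtrsim k^2D_r .
\end{equation}

\section{The bilinear estimate}

\subsection*{Time}
Let $E$ be the Banach space of continuous functions $h:[0,T]\to\mathbb C$ with
finite norm
\[
\|h\|=\|h\|_\infty+[h],\qquad
[h]^2=\sup_{0<\delta<T}\frac1\delta\int_0^{T-\delta}|h(t+\delta)-h(t)|^2\,dt .
\]
The norm of a constant function is its modulus, and the norm does not increase
when $T$ is decreased. The product rule for differences gives
\begin{equation}\label{product}
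\|gh\|\le\|g\|\,\|h\|_\infty+\|g\|_\infty\|h\| .
\end{equation}

\begin{lemma}\label{time}
For $\omega\in\R$ and $h\in E$,
\[
\|\cI_\omega h\|\le2\,T^{1/2}\min\big(1,\pi/|\omega|\big)^{1/2}\,\|h\| .
\]
\end{lemma}

\begin{proof}
Let $\delta=\pi/|\omega|\in(0,\infty]$. Take $0\le t_1<t_2\le T$, and put
$L=t_2-t_1$ and $J=\int_{t_1}^{t_2}e^{i\omega\tau}h(\tau)\,d\tau$. If
$L\le\delta$, we use $|J|\le L\|h\|_\infty$. If $L>\delta$, then
$e^{i\omega\delta}=-1$ gives
\[
2J=\int_{t_1}^{t_2-\delta}e^{i\omega\tau}\big(h(\tau)-h(\tau+\delta)\big)\,d\tau
+\Big(\int_{t_1}^{t_1+\delta}+\int_{t_2-\delta}^{t_2}\Big)
e^{i\omega\tau}h(\tau)\,d\tau ,
\]
so $2|J|\le(L\delta)^{1/2}[h]+2\delta\|h\|_\infty$ by Cauchy--Schwarz. Since
$L\le1$, in both cases
\[
|\cI_\omega h(t_2)-\cI_\omega h(t_1)|=|J|\le A\,|t_2-t_1|^{1/2},\qquad
A=\min(1,\delta)^{1/2}\|h\| .
\]
As $\cI_\omega h(0)=0$, each of $\|\cI_\omega h\|_\infty$ and $[\cI_\omega h]$
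is at most $T^{1/2}A$.
\end{proof}

Lemma~\ref{time} and \eqref{phase} give
\begin{equation}\label{mode}
\|k\,\cI_{\Omega_r}h\|\lesssim T^{1/2}m_r\|h\|,\qquad\text{where}\quad
m_r=m_r(k,j)=\min\big(|k|,\,D_r^{-1/2}\big).
\end{equation}
(If $D_r=0$, then $m_r=|k|$.) In particular, the derivative in the
nonlinearity has disappeared whenever $D_r\ge1$.

\subsection*{Frequency}
In the next lemma the sums are over $j$ and the norms are in $k$.

\begin{lemma}\label{sum}
Let $\sigma>0$ and $r\in\{1,2\}$. For nonnegative sequences $p$ and $q$,
\begin{align}
\Big\|\sum_{j:\,D_r\ge1}m_r\,p_jq_n\Big\|_{\ell^2_\sigma}
&\lesssim\|p\|_{\ell^2_\sigma}\|q\|_{\ell^2_\sigma},\label{far}\\
\Big\|\sum_{j:\,D_r<1}m_r\big(p_j\jb{n}^{-s}+\jb{j}^{-s}p_n\big)
\Big\|_{\ell^2_\sigma}&\lesssim\|p\|_{\ell^2_\sigma}.\label{near}
\end{align}
\end{lemma}

\begin{proof}
If $D_r\ge1$, then $m_r^2\le2\sum_{\rho\in Z_r}\jb{j-\rho k}^{-1}$. Also
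$\jb{k}^{2\sigma}\lesssim\jb{j}^{2\sigma}+\jb{n}^{2\sigma}$. Hence, uniformly
in $k$,
\[
\sum_{j:\,D_r\ge1}\frac{m_r^2\jb{k}^{2\sigma}}{\jb{j}^{2\sigma}\jb{n}^{2\sigma}}
\lesssim\sum_{\rho\in Z_r}\sum_j\frac1{\jb{j-\rho k}}
\Big(\frac1{\jb{j}^{2\sigma}}+\frac1{\jb{k-j}^{2\sigma}}\Big)\lesssim1 ,
\]
where the last step uses $x^{-1}y^{-2\sigma}\le x^{-1-2\sigma}+y^{-1-2\sigma}$
for $x,y>0$. By Cauchy--Schwarz in $j$, the square of the left side of
\eqref{far} is
$\lesssim\sum_{k,j}\jb{j}^{2\sigma}p_j^2\,\jb{n}^{2\sigma}q_n^2$. This proves
\eqref{far}.

Now let $D_r=|j-\rho k|<1$ with $\rho\in Z_r$. Since $j\ne0$ when $r=2$, the
number $\rho$ is one of $c_1,c_2,d_1,d_2$. We claim that
\[
m_r\lesssim|k|^s .
\]
If $s\ge1$, this follows from $m_r\le|k|$. If $s>s_0$, then $c_1$, $d_1$ and
$d_2$ are of type $2s-1$, and so is $c_2=1-c_1$. Thus
$D_r\gtrsim|k|^{-2s}$, and the claim follows from $m_r\le D_r^{-1/2}$.

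We have $|j-\rho k|<1$ and $|n-(1-\rho)k|<1$. By \eqref{not01} it follows that
$\jb{j}\sim\jb{n}\sim\jb{k}$, and that fixing any one of $j,n,k$ leaves only
$O(1)$ pairs $(k,j)$ with $D_r<1$. So the square of the left side of
\eqref{near} is
\[
\lesssim\sum_{(k,j):\,D_r<1}
\big(\jb{j}^{2\sigma}p_j^2+\jb{n}^{2\sigma}p_n^2\big)
\lesssim\|p\|_{\ell^2_\sigma}^2 . \qedhere
\]
\end{proof}

\subsection*{The solution space}
For $w_k=(a_k,b_k)$ put $\|w_k\|=\|a_k\|+\|b_k\|$, and likewise for other
norms in time. Let $X^\sigma$ be the real Banach space of sequences $w$ in
$E\times E$ that satisfy \eqref{real} and
\[
\|w\|_{X^\sigma}^2=\sum_k\jb{k}^{2\sigma}\|w_k\|^2<\infty .
\]
The tails of such a sequence are small in $\ell^2_\sigma$ uniformly in $t$, so
$X^\sigma$ embeds continuously in $C([0,T];\ell^2_\sigma)$. Put also
$|z|_*=\sup_k\jb{k}^s\|z_k\|_\infty$.

\begin{corollary}
Let $0<\sigma\le s$, $w\in X^s$ and $z\in X^\sigma$. Then, with
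$C=C(\alpha,s,\sigma)\ge1$,
\begin{align}
\|B(w,z)\|_{X^\sigma}+\|B(z,w)\|_{X^\sigma}
&\le CT^{1/2}\|w\|_{X^s}\|z\|_{X^\sigma},\label{bil}\\
\|B(z,z)\|_{X^\sigma}
&\le CT^{1/2}\big(\|z\|_{X^\sigma}+|z|_*\big)\|z\|_{X^\sigma}.\label{bil2}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{mode} and \eqref{product}, for any $f,g\in X^\sigma$,
\[
\|B(f,g)_k\|\lesssim T^{1/2}\sum_{r=1}^2\sum_j m_r
\big(\|f_j\|\,\|g_n\|_\infty+\|f_j\|_\infty\|g_n\|\big).
\]
By \eqref{far}, the terms with $D_r\ge1$ contribute
$\lesssim T^{1/2}\|f\|_{X^\sigma}\|g\|_{X^\sigma}$ to the $X^\sigma$ norm. For
the other terms, put $p_k=\|z_k\|$. The expression in parentheses is at most
$A\,(p_j\jb{n}^{-s}+\jb{j}^{-s}p_n)$, where $A=2\|w\|_{X^s}$ if $(f,g)$ is
$(w,z)$ or $(z,w)$, and $A=|z|_*$ if $(f,g)=(z,z)$. Now apply \eqref{near}.
\end{proof}

Existence needs only \eqref{bil} with $\sigma=s$. The remaining cases are used
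only for unconditional uniqueness.

\section{Proof of the theorem}

\subsection*{(a) Existence and dependence on the data}
Regard the datum $\phi$ as a sequence of constant functions. Then
$\|\phi\|_{X^s}$ is independent of $T$ and is an equivalent norm on $\cH^s$,
which we use from now on. Let $\|\phi\|_{X^s}<R$ and $T=(8CR)^{-2}$, with $C$
from \eqref{bil} for $\sigma=s$. For $w,\tilde w$ in the closed ball of radius
$2R$ in $X^s$, \eqref{bil} gives
\[
\|\phi+B(w,w)\|_{X^s}\le\tfrac32R,\qquad
\|B(w,w)-B(\tilde w,\tilde w)\|_{X^s}\le\tfrac12\|w-\tilde w\|_{X^s}.
\]
So \eqref{duhamel} has a unique solution $w$ in this ball, and it defines a
solution of \eqref{MB} in $C([0,T];\cH^s)$. Solutions with data $\phi$ and
$\tilde\phi$ satisfy $\|w-\tilde w\|_{X^s}\le2\|\phi-\tilde\phi\|_{X^s}$. On
the ball, the polynomial map $w\mapsto w-B(w,w)$ has derivative within
$\frac12$ of the identity. By the analytic inverse function theorem,
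$\phi\mapsto w$ is real analytic.

\subsection*{(b) Uniqueness}
Let $w\in X^s$ be the solution just constructed. Let $\tilde w$ correspond to
any solution in $C([0,T];\cH^s)$ with the same datum, where we decrease $T$ if
necessary. Put $z=\tilde w-w$. Since $s>\frac12$, the space $H^s$ is an
algebra, so \eqref{MB} gives
\[
z\in C([0,T];\ell^2_s),\qquad
\partial_tz\in C([0,T];\ell^2_{s-1}),\qquad z(0)=0 .
\]
In particular $|z|_*<\infty$.

If $h\in C^1[0,T]$ and $h(0)=0$, then
$\|h\|_\infty^2\le2\|h\|_{L^2}\|h'\|_{L^2}$. The same bound holds for $[h]^2$,
because the $L^2(0,T-\delta)$ norm of $h(\cdot+\delta)-h$ is at most
$2\|h\|_{L^2}$ and also at most $\delta\|h'\|_{L^2}$. Take
$\sigma=s-\frac12>0$. By Cauchy--Schwarz,
\[
\|z\|_{X^\sigma}^2\lesssim
\sum_k\jb{k}^s\|z_k\|_{L^2}\,\jb{k}^{s-1}\|\partial_tz_k\|_{L^2}<\infty .
\]
Now $z=B(w,z)+B(z,w)+B(z,z)$, so \eqref{bil} and \eqref{bil2} give
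\[
\|z\|_{X^\sigma}\le
CT^{1/2}\big(\|w\|_{X^s}+\|z\|_{X^\sigma}+|z|_*\big)\|z\|_{X^\sigma}.
\]
The factor in parentheses does not increase as $T$ decreases. Hence $z=0$ on
$[0,T]$ for small $T$.

By time translation and reflection, the set of times at which two solutions in
$C(I;\cH^s)$ agree is therefore open in $I$. It is also closed, which proves
(b).

\subsection*{(c) Global well-posedness in $\cH^1$}
Let $s=1$. We first show that the local solution conserves
\[
\mathsf M=\int(u^2+v^2)\,dx,\qquad
\mathsf H=\frac12\int(u_x^2+\alpha v_x^2-uv^2)\,dx .
\]
Let $P_N$ be the projection onto the frequencies $|k|\le N$. It has norm at
most $1$ on $X^1$, so the contraction in (a) also solves
$w^N=P_N\big(\phi+B(w^N,w^N)\big)$, in the same ball and with the same $T$.
Since
\[
w-w^N=(1-P_N)w+P_N\big(B(w,w)-B(w^N,w^N)\big),
\]
we have $\|w-w^N\|_{X^1}\le2\|(1-P_N)w\|_{X^1}\to0$.

The pair $(u,v)$ corresponding to $w^N$ consists of real trigonometric
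polynomials of degree at most $N$ in $x$. They are $C^1$ in $t$ and satisfy
\[
u_t=-U_x,\quad v_t=-V_x,\qquad\text{where}\quad
U=u_{xx}+\tfrac12P_N(v^2),\quad V=\alpha v_{xx}+P_N(uv).
\]
For this pair,
\begin{align*}
\frac{d\mathsf M}{dt}&=2\int(u_xU+v_xV)\,dx=\int(uv^2)_x\,dx=0,\\
\frac{d\mathsf H}{dt}&=-\int(Uu_t+Vv_t)\,dx=\int(UU_x+VV_x)\,dx=0 .
\end{align*}
Both functionals are continuous on $\cH^1$. Letting $N\to\infty$, we find that
the solution of \eqref{MB} conserves them.

For that solution $u$ has mean zero, so
$\|u\|_{L^\infty}\le\sqrt{2\pi}\,\|u_x\|_{L^2}$ and
\[
\|u_x\|_{L^2}^2+\alpha\|v_x\|_{L^2}^2=2\mathsf H+\int uv^2\,dx
\le2\mathsf H+\sqrt{2\pi}\,\mathsf M\,\|u_x\|_{L^2}.
\]
This bounds the $\cH^1$ norm in terms of $\mathsf M$ and $\mathsf H$ alone.
Hence (a) can be iterated with a fixed time step, uniformly for bounded sets
of data. The solution is global, it is unique by (b), and on each bounded time
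interval it depends analytically on the datum.

\subsection*{(d) Almost every $\alpha$}
Fix $\nu>0$. For $k\ge1$, the set of $\rho$ in a given unit interval with
$|\rho-j/k|<k^{-2-\nu}$ for some $j$ has measure at most $2k^{-1-\nu}$. By the
Borel--Cantelli lemma, almost every $\rho$ lies in only finitely many of these
sets, and every irrational $\rho$ with this property is of type $\nu$. Letting
$\nu\to0$ along a sequence, we see that $\mathcal N=\{\rho:\nu_\rho>0\}$ is a
null set. The quadratic equations satisfied by $c_1$ and $d_i$ can be written
as
\[
\alpha=\frac1{3c_1^2-3c_1+1}=\frac{d_i^2}{d_i^2-3d_i+3}\qquad(i=1,2).
\]
So $\{\alpha:s_0>\frac12\}$ is contained in the union of the images of
$\mathcal N$ under two smooth functions on $\R$. It is therefore null.
\qed

\begin{thebibliography}{99}

\bibitem{AGT} T. Arthur, D. Greco, K. Tsugawa,
\emph{Diophantine conditions in well-posedness theory for a coupled modulated
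Korteweg--de Vries system}, arXiv:2607.12553.

\bibitem{BIT} A. Babin, A. Ilyin, E. Titi,
\emph{On the regularization mechanism for the periodic Korteweg--de Vries
equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{B} J. Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations II}, Geom. Funct. Anal. 3
(1993), 209--262.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$},
J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{C} E. Compaan,
\emph{Smoothing and global attractors for the Majda--Biello system on the
torus}, arXiv:1509.00776.

\bibitem{G} M. Gubinelli,
\emph{Rough solutions for the periodic Korteweg--de Vries equation},
arXiv:math/0610006.

\bibitem{GST} Y. Guo, K. Simon, E. Titi,
\emph{Global well-posedness of a system of nonlinearly coupled KdV equations
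of Majda and Biello}, arXiv:1310.1130.

\bibitem{HTT} S. Herr, D. Tataru, N. Tzvetkov,
\emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger
equation with small initial data in $H^1(\T^3)$}, Duke Math. J. 159 (2011),
329--349.

\bibitem{KPV} C. Kenig, G. Ponce, L. Vega,
\emph{A bilinear estimate with applications to the KdV equation},
J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{MB} A. Majda, J. Biello,
\emph{The nonlinear interaction of barotropic and equatorial baroclinic Rossby
waves}, J. Atmospheric Sci. 60 (2003), 1809--1821.

\bibitem{Oh} T. Oh,
\emph{Diophantine conditions in well-posedness theory of coupled KdV-type
systems: local theory}, Int. Math. Res. Not. 2009, no.~18, 3516--3556;
arXiv:0904.2813.

\bibitem{WY1} K. Wang, X. Yang,
\emph{Mean effects on critical well-posedness for Majda--Biello systems on the
torus}, arXiv:2603.03145.

\bibitem{WY2} K. Wang, X. Yang,
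\emph{Global well-posedness of the periodic Majda--Biello systems in the
resonant case}, arXiv:2610.22260.

\bibitem{YZ} X. Yang, B.-Y. Zhang,
\emph{Well-posedness and critical index set of the Cauchy problem for the
coupled KdV-KdV systems on $\T$}, arXiv:1907.05580.

\bibitem{Z} A. Zygmund,
\emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
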